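\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\bbP}{\mathbb P}
\newcommand{\rest}{{\restriction}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\meagre}{{\rm meagre}}
\newcommand{\covl}{\cov_\lambda(\meagre)}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\col}{{\rm col}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\len}{{\ell g}}
\newcommand{\seqs}{{}^{\lambda>}\lambda}
\newcommand{\baire}{{}^{\lambda}\lambda}

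\begin{document}

\title{On CON($\cf(\covl)=\aleph_0$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the consistency of: CH holds and the least number of nowhere dense
sets covering ${}^{\omega_1}2$, in the countable box topology, is
$\aleph_\omega$. In fact, if $\lambda=\lambda^{<\lambda}$ is uncountable and
not strongly inaccessible, then $\covl$ can be forced to be any cardinal above
$\lambda$. This settles a problem going back to Miller and Landver. It follows
that the Nov\'ak number of $\beta\omega\setminus\omega$ can be $\aleph_\omega$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Which cofinalities can a covering number have? Miller \cite{Mi82} proved that
the covering number of the meagre ideal on the reals has uncountable
cofinality. Shelah \cite{Sh:592} showed that the covering number of the null
ideal need not. We determine what becomes of Miller's theorem when $\aleph_0$
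is replaced by an uncountable regular cardinal. For cardinal characteristics
at such cardinals see Cummings--Shelah \cite{Sh:541},
Brendle--Brooke-Taylor--Friedman--Montoya \cite{BBFM} and the survey of van der
Vlugt \cite{vdV}.

\begin{definition}\label{z1}
Let $\lambda$ be a regular cardinal.
\begin{enumerate}
\item[(a)] A basic open subset of ${}^\lambda2$, or of $\baire$, consists of
all the extensions of some sequence of length $<\lambda$.
\item[(b)] A set is \emph{meagre} when it is a union of at most $\lambda$
nowhere dense sets.
\item[(c)] $\covl$ is the least number of meagre sets whose union is
${}^\lambda2$.
\end{enumerate}
\end{definition}

The known results all say that this cardinal has cofinality above $\lambda$.

\begin{fact}\label{z2}\
\begin{enumerate}
\item[(a)] (Miller \cite{Mi82}) $\cf(\cov_{\aleph_0}(\meagre))>\aleph_0$.
\item[(b)] (Landver \cite{La92}) If $2^{<\lambda}>\lambda$ then
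$\covl=\lambda^+$.
\item[(c)] (Landver \cite{La92}) If $\lambda$ is strongly inaccessible, then
$\covl$ is the least size of an $\mathcal F\subseteq\baire$ such that no
$g\in\baire$ agrees with each $f\in\mathcal F$ on an unbounded set. Hence
$\cf(\covl)>\lambda$.
\end{enumerate}
\end{fact}

To get the last sentence, write $\mathcal F$ as a union of $\lambda$ smaller
families, split $\lambda$ into $\lambda$ unbounded sets, and let $g$ deal with
one family on each of them.

One case is left: $\lambda=\lambda^{<\lambda}$ is uncountable and not strongly
inaccessible. The first example is $\lambda=\aleph_1$ under CH. The problem
whether $\cf(\covl)\le\lambda$ is possible goes back to \cite{Mi82} and
\cite{La92}, and as far as we know it has remained open. (Miller \cite{Mi82}
did obtain the value $\aleph_\omega$ for ${}^{\omega_1}2$ with the ordinary
product topology, which is a different space.) We show that in this case there
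is no restriction at all. For every cardinal $\sigma>\lambda$, some
$(<\lambda)$-complete $\lambda^+$-c.c.\ forcing makes $\covl=\sigma$; see
Theorem \ref{a1}. No large cardinals are used.

The dominating number satisfies $\covl\le\mathfrak d_\lambda$, and
$\cf(\mathfrak d_\lambda)>\lambda$ by \cite{Sh:541}. So a model of
$\cf(\covl)\le\lambda$ has to satisfy $\covl<\mathfrak d_\lambda$. Shelah
\cite{Sh:945} obtained this inequality for a supercompact $\lambda$, and we
follow his plan. One first adds many generic functions, and then runs a short
iteration which covers the space by few meagre sets. The real work is to show
that the second step does not undo the first. In \cite{Sh:945} this is done by
moving generics to other positions in the iteration, until the condition one
needs becomes compatible with the condition one is given. We do the same. The
homogeneity which permits the move comes in \cite{Sh:945} from the corrected
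iteration of \cite{Sh:1126}. Here it comes from repeating every coordinate
$\lambda^+$ times.

The new ingredient is the rule which says which meagre set is to cover which
function; see Discussion \ref{a2}. Several older ideas are used as well. The
iterands are variants of Miller's eventually different forcing \cite{Mi81},
written in terms of predictors in the sense of Blass \cite{Bl94}. Automorphisms
and supports are handled as in the theory of symmetric extensions. The binary
tree of conditions in Lemma \ref{a4} descends from Silver's argument
\cite{Si71} that closed forcing adds no branches to narrow trees.

We leave open:

\begin{problem}
Is $\cf(\covl)\le\lambda$ consistent with $\mathfrak b_\lambda>\lambda^+$?
\end{problem}

In a forcing notion, $p\le q$ means that $q$ is the stronger condition. Names
carry a dot. We write $\seqs$ for the set of sequences of ordinals $<\lambda$
of length $<\lambda$, and $\len(\nu)$ for the length of $\nu$. Also
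$\nu\trianglelefteq\nu'$ says that $\nu$ is an initial segment of $\nu'$, and
$\nu\triangleleft\nu'$ that it is a proper one. A \emph{nice name} of a function
between two sets from the ground model gives, for each argument, a maximal
antichain together with a value for each member of the antichain.

\section{Preliminaries}

\begin{convention}\label{z3}\
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}$ is uncountable and not a strong limit
cardinal.
\item[(b)] $\rho$ is the least cardinal with $2^\rho\ge\lambda$. So
$\aleph_0\le\rho<\lambda$ and $2^\rho=\lambda$. As $\lambda$ is regular,
$|{}^{\rho>}2|<\lambda$.
\item[(c)] $\sigma>\lambda$ is a cardinal and $\theta=\sigma^+$.
\item[(d)] $\col:\theta+1\to\sigma$ is a function such that for each
$\xi<\sigma$ the set $\{\zeta<\theta:\col(\zeta+1)=\xi\}$ is unbounded in
$\theta$.
\end{enumerate}
\end{convention}

A \emph{predictor} is a function $e:\seqs\to\lambda$. For such $e$ let
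\[
Y(e)=\{x\in\baire: x(\alpha)\ne e(x\rest\alpha)
\text{ for every large enough }\alpha<\lambda\}.
\]

\begin{observation}\label{z4}
The cardinal $\covl$ is larger than $\lambda$, and it is the least number of
nowhere dense sets covering $\baire$. Each $Y(e)$ is meagre.
\end{observation}

\begin{proof}
Cutting a sequence into blocks of length $\rho$ shows that ${}^\lambda2$ is
homeomorphic to ${}^\lambda({}^\rho2)$, that is, to $\baire$. Any $\lambda$
nowhere dense sets can be avoided one at a time. Lastly, for $\beta<\lambda$
the set of $x$ with $x(\alpha)\ne e(x\rest\alpha)$ for all $\alpha\ge\beta$ is
closed and nowhere dense.
\end{proof}

\begin{definition}\label{z5}
Fix pairwise disjoint sets $C_\zeta$ (for $\zeta<\theta$) and $E_{j,\xi}$ (for
$j<\lambda^+$ and $\xi<\sigma$), each of cardinality $\lambda^+$. We call them
\emph{classes}, and let $U$ be their union.
\begin{enumerate}
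\item[(a)] The members of the $C_\zeta$ are the \emph{Cohen coordinates}.
\item[(b)] A member of $E_{j,\xi}$ is a \emph{predictor coordinate} of
\emph{level} $j$ and \emph{colour} $\xi$. There are $\sigma$ predictor
coordinates.
\item[(c)] For $\zeta<\theta$, the set $K_\zeta$ consists of all the predictor
coordinates together with $\bigcup_{\zeta'<\zeta}C_{\zeta'}$.
\item[(d)] $\Gamma$ is the group of permutations of $U$ which map each class
onto itself. For $K\subseteq U$, $\Gamma_K$ is the subgroup fixing $K$
pointwise.
\end{enumerate}
\end{definition}

\begin{definition}\label{z6}
We define $\bbP_i$ by induction on $i\le\lambda^+$, and let
$\bbP=\bbP_{\lambda^+}$.
\begin{enumerate}
\item[(A)] A condition $p\in\bbP_i$ consists of a set $\dom(p)$, a
\emph{stem} $s^p_w$ for each $w\in\dom(p)$, and a set of \emph{promises}, such
that:
\begin{enumerate}
\item[(a)] $\dom(p)$ is a set of fewer than $\lambda$ coordinates, each of
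them a Cohen coordinate or a predictor coordinate of level $<i$;
\item[(b)] if $w$ is a Cohen coordinate then $s^p_w\in\seqs$, and if $w$ is a
predictor coordinate then $s^p_w$ is a partial function from $\seqs$ to
$\lambda$ of cardinality $<\lambda$;
\item[(c)] there are fewer than $\lambda$ promises, and each is a pair
$(w,\dot x)$, where $w\in\dom(p)$ is a predictor coordinate, say of level $j$,
and $\dot x$ is a nice $\bbP_j$-name of a member of $\baire$;
\item[(d)] $p\rest j\in\bbP_j$ for $j<i$, where $p\rest j$ is obtained by
deleting the predictor coordinates of level $\ge j$ and their promises;
\item[(e)] if $(w,\dot x)$ is a promise and $w\in E_{j,\xi}$, then
$\col(\ind(q,\dot x))=\xi$ for every $q\in\bbP_j$ above $p\rest j$; see (D)
below.
\end{enumerate}
We let $s^p_w=\emptyset$ for $w\notin\dom(p)$.
\item[(B)] $p\le q$ iff:
\begin{enumerate}
\item[(a)] $\dom(p)\subseteq\dom(q)$, $s^p_w\subseteq s^q_w$ for every $w$,
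and every promise of $p$ is a promise of $q$;
\item[(b)] if $(w,\dot x)$ is a promise of $p$, $w$ has level $j$, and
$\nu\in\dom(s^q_w)\setminus\dom(s^p_w)$, then
\[
q\rest j\Vdash_{\bbP_j}
\text{``}\nu^\frown\langle s^q_w(\nu)\rangle
\text{ is not an initial segment of }\dot x\text{''}.
\]
\end{enumerate}
\item[(C)] Let $K\subseteq U$. Two conditions \emph{agree on} $K$ when they
have the same stem at every $w\in K$; nothing is required of their promises.
Let $\dot x$ be a nice $\bbP_i$-name of a member of $\baire$. We say that
$p\in\bbP_i$ \emph{determines $\dot x$ over $K$} when there are no
$\alpha<\lambda$ and $p_0,p_1\ge p$ in $\bbP_i$ such that $p_0,p_1$ agree on
$K$ and force different values to $\dot x(\alpha)$.
\item[(D)] For such $p$ and $\dot x$, $\ind(p,\dot x)$ is the least
$\zeta<\theta$ such that $p$ determines $\dot x$ over $K_\zeta$. If there is
none, it is $\theta$.
\end{enumerate}
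\end{definition}

The order is transitive, by induction on $i$. If $p$ determines $\dot x$ over
$K$, then every $q\ge p$ determines $\dot x$ over every $K'\supseteq K$. In
particular $\ind(p,\dot x)$ does not increase when $p$ is strengthened. The
\emph{union} of a family of conditions is formed by taking the union of the
domains, the union of the stems at each coordinate, and the union of the sets
of promises.

\begin{claim}\label{z7}
Let $j\le i\le\lambda^+$.
\begin{enumerate}
\item[(1)] If $p\in\bbP_i$ and $p\rest j\le r\in\bbP_j$, then the union of $p$
and $r$ is a condition above both. So $\bbP_j\lessdot\bbP_i$. If $p$ forces a
value of a $\bbP_j$-name, or the equality of two $\bbP_j$-names, then so does
$p\rest j$.
\item[(2)] The union of an increasing sequence in $\bbP_i$ of length
$<\lambda$ is an upper bound of it.
\item[(3)] Suppose that fewer than $\lambda$ conditions agree on $K$ and have
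pairwise disjoint domains outside $K$. Then their union is a common upper
bound.
\item[(4)] $\bbP_i$ satisfies the $\lambda^+$-c.c.
\item[(5)] If $\dot x$ is a nice $\bbP_j$-name and $p\in\bbP_i$, then $p$
determines $\dot x$ over $K$ in $\bbP_i$ iff $p\rest j$ does so in $\bbP_j$.
\item[(6)] The union of the stems at $w$ of the conditions in the generic
subset of $\bbP$ is a function $\dot\eta_w\in\baire$ if $w$ is a Cohen
coordinate, and a predictor $\dot e_w$ otherwise. If $(w,\dot x)$ is a promise
of $p$, then $p\Vdash\dot x\in Y(\dot e_w)$.
\end{enumerate}
\end{claim}

\begin{proof}
Clause (A)(e) of Definition \ref{z6} survives when $p\rest j$ is strengthened.
So, to see that a union is a condition above the given ones, it suffices to
check clause (B)(b), by induction on the level.

(1) At levels $<j$ use $p\rest j\le r$. At the other levels no stem has grown.
The rest follows.

(2) A node in a stem of the union already appears in some member $q$ of the
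sequence. By the induction hypothesis, the union restricted to the level in
question is above the restriction of $q$.

(3) No given condition has a stem which grows at a coordinate of its domain, so
(B)(b) is vacuous.

(4) Among $\lambda^+$ conditions there are $\lambda^+$ whose domains form a
$\Delta$-system, since $\lambda^{<\lambda}=\lambda$. Two of these agree on the
root, and (3) applies.

(5) A counterexample $p_0,p_1$ in $\bbP_i$ restricts to a counterexample in
$\bbP_j$. Conversely, a counterexample in $\bbP_j$ gives one in $\bbP_i$ by
taking unions with $p$, as in (1).

(6) Cohen stems can be extended freely, by (1) with $j=0$. Let $w\in\dom(p)$ be
a predictor coordinate of level $j$, and let $\nu\notin\dom(s^p_w)$. By (1) and
(2) we may assume that $p\rest j$ decides $\dot x(\len(\nu))$ for every promise
$(w,\dot x)$ of $p$. Give $\nu$ a value different from these fewer than
$\lambda$ ordinals. The result is a stronger condition. The last sentence holds
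by (B)(b), because $|s^p_w|<\lambda$.
\end{proof}

By \ref{z7}(4), every nice $\bbP$-name of a member of $\baire$ is a nice
$\bbP_j$-name for some $j<\lambda^+$. By \ref{z7}(5) we need not say in which
$\bbP_i$ a name is determined.

\begin{definition}\label{z8}
(1) We define \emph{supports} by recursion. The support $\supp(p)$ of a
condition is the union of $\dom(p)$ and the supports of the names in its
promises. The support of a nice name is the union of the supports of the
conditions in its antichains.

(2) The group $\Gamma$ acts on conditions and nice names by recursion. The
condition $\pi p$ has domain $\pi[\dom(p)]$, it has the stem $s^p_w$ at
$\pi(w)$, and it has the promise $(\pi(w),\pi\dot x)$ for each promise
$(w,\dot x)$ of $p$. The name $\pi\dot x$ is obtained by applying $\pi$ to the
conditions in the antichains of $\dot x$.
\end{definition}

\begin{claim}\label{z9}\
\begin{enumerate}
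\item[(1)] Conditions, and nice names of functions with domain of size
$\le\lambda$, have supports of size $\le\lambda$. If $p\le q$ then
$\supp(p)\subseteq\supp(q)$.
\item[(2)] Each $\pi\in\Gamma$ is an automorphism of each $\bbP_i$ and commutes
with restriction. We have $\supp(\pi p)=\pi[\supp(p)]$, and $\pi$ fixes any
condition or name whose support it fixes pointwise. If $K$ is a union of
classes, then $p$ determines $\dot x$ over $K$ iff $\pi p$ determines
$\pi\dot x$ over $K$.
\item[(3)] If $p$ determines $\dot x$ over $K$ and $\pi\in\Gamma_K$, then every
common upper bound of $p$ and $\pi p$ forces $\dot x=\pi\dot x$.
\end{enumerate}
\end{claim}

\begin{proof}
Parts (1) and (2) are proved by induction on $i$. For (1) use the
$\lambda^+$-c.c. For (2) note that $\pi$ preserves levels, colours and the sets
$K_\zeta$, so it preserves clause (A)(e).

(3) Otherwise some $r\ge p,\pi p$ forces different values to $\dot x(\alpha)$
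and $(\pi\dot x)(\alpha)$, for some $\alpha$. Then $r$ and $\pi^{-1}r$ are
above $p$, agree on $K$, and force different values to $\dot x(\alpha)$.
\end{proof}

The next claim is the homogeneity we need. It lets us strengthen many
conditions at once while their stems on a prescribed set remain equal.

\begin{claim}\label{z10}
Let $I$ be a union of classes. Call $\bar p=\langle p_a:a\in A\rangle$ an
\emph{$I$-family} when $|A|<\lambda$ and the $p_a\in\bbP$ agree on $I$. Order
such families coordinatewise. Let $\bar p$ be an $I$-family.
\begin{enumerate}
\item[(1)] There are $\pi_a\in\Gamma_I$ and $q\in\bbP$ such that
$\pi_ap_a\le q$ for all $a\in A$. One prescribed $\pi_a$ can be the identity.
For every $r\ge q$, $\langle\pi_a^{-1}r:a\in A\rangle$ is an $I$-family above
$\bar p$.
\item[(2)] Suppose that for each $a$ we are given fewer than $\lambda$ open
sets which are dense above $p_a$. Then there is an $I$-family
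$\bar q\ge\bar p$ such that each $q_a$ lies in all the sets given for $a$.
\item[(3)] Suppose that $a_0\ne a_1$ are in $A$, and that no extension of
$p_{a_0}$ determines $\dot x$ over $I$. Then there are an $I$-family
$\bar q\ge\bar p$ and $\alpha<\lambda$ such that $q_{a_0}$ and $q_{a_1}$ force
different values to $\dot x(\alpha)$.
\item[(4)] An increasing sequence of $I$-families of length $<\lambda$ is
bounded by the $I$-family of its unions.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The classes have size $\lambda^+$, so we can choose the $\pi_a$ to make the
sets $\pi_a[\dom(p_a)]\setminus I$ pairwise disjoint. The conditions $\pi_ap_a$
still agree on $I$. Let $q$ be their union, using \ref{z7}(3). Each
$\pi_a^{-1}r$ is above $p_a$ and agrees with $r$ on $I$.

(2) Take $q$ and the $\pi_a$ from (1). The images under $\pi_a$ of the sets
given for $a$ are open and dense above $q$. By \ref{z7}(2) some $r\ge q$ lies
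in all these images, for all $a$. Let $q_a=\pi_a^{-1}r$.

(3) Apply (1) with $\pi_{a_0}$ the identity. As $q\ge p_{a_0}$, there are
$r_0,r_1\ge q$ which agree on $I$ and force different values to some
$\dot x(\alpha)$. The conditions $r_0$, $r_1$ and $\pi_a^{-1}r_0$ (for
$a\ne a_0$) form an $I$-family. By (2), extend this family so that the member
with index $a_1$ decides $\dot x(\alpha)$. One of the extensions of $r_0,r_1$
forces another value. Keep it as $q_{a_0}$ and discard the other.

(4) By \ref{z7}(2).
\end{proof}

\section{The forcing}

We can now state and prove the main result.

\begin{theorem}\label{a1}
Assume:
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}$ is uncountable and not strongly
inaccessible;
\item[(b)] $\sigma$ is a cardinal larger than $\lambda$.
\end{enumerate}
Then there is a $(<\lambda)$-complete $\lambda^+$-c.c.\ forcing notion $\bbP$
such that
\[
\Vdash_{\bbP}\text{``}\covl=\sigma\text{''}.
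\]
\end{theorem}

\begin{proof}
Let $\bbP$ be as in Definition \ref{z6}. By \ref{z7}(2),(4) it preserves
cardinals and cofinalities and adds no sequences of ordinals of length
$<\lambda$. So Observation \ref{z4} holds in the extension. Lemma \ref{a3}
below gives $\covl\le\sigma$.

For the other inequality let $\lambda\le\mu<\sigma$, and let $\dot Z_\alpha$
(for $\alpha<\mu$) be names of nowhere dense subsets of $\baire$. Choose nice
names $\dot h_\alpha$ of functions from $\seqs$ to $\seqs$ such that the
following is forced: for every $\nu$ we have
$\nu\trianglelefteq\dot h_\alpha(\nu)$, and no member of $\dot Z_\alpha$
extends $\dot h_\alpha(\nu)$. The set $W=\bigcup_{\alpha<\mu}\supp(\dot
h_\alpha)$ has size at most $\mu$, by \ref{z9}(1). So some $\xi_*<\sigma$ is not
the colour of any predictor coordinate in $W$. By \ref{z3}(d) there is
$\zeta<\theta$ such that $\col(\zeta+1)=\xi_*$ and all the Cohen coordinates in
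$W$ lie in $\bigcup_{\zeta'<\zeta}C_{\zeta'}$. Take $c\in C_\zeta$. By Lemma
\ref{a4} below, $\dot\eta_c$ is forced to lie outside every $\dot Z_\alpha$.
\end{proof}

\begin{discussion}\label{a2}
The Cohen functions of the class $C_\zeta$ are covered by predictors of the
single colour $\col(\zeta+1)$. They are meant to stay generic over the
predictors of all the other colours. Since a small family misses some colour,
this will give the lower bound.

The difficulty is that one function $x$ can depend on many Cohen coordinates
and predictors, of different colours, and still has to be covered. Clause
(A)(e) of \ref{z6} hands $x$ to the colour of the \emph{last} Cohen class on
which it depends. If there is no last class, the colour is immaterial. The
predictor which covers $x$ is then constrained by the earlier Cohen functions
on which $x$ depends. We shall see that this does no harm: even when those
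functions are known, $x$ has $\lambda$ possible initial segments, and a
condition mentions fewer than $\lambda$ nodes.
\end{discussion}

\begin{lemma}\label{a3}
It is forced that the $\sigma$ meagre sets $Y(\dot e_w)$, for $w$ a predictor
coordinate, cover $\baire$.
\end{lemma}

\begin{proof}
Let $p\in\bbP$ and let $\dot x$ be a nice name of a member of $\baire$, say a
$\bbP_j$-name with $j<\lambda^+$. Choose $r\ge p\rest j$ in $\bbP_j$ with
$\ind(r,\dot x)$ minimal. Then every $q\ge r$ in $\bbP_j$ has
$\ind(q,\dot x)=\ind(r,\dot x)$. By \ref{z7}(1) we may assume $p\rest j=r$. Let
$\xi=\col(\ind(r,\dot x))$ and pick $w\in E_{j,\xi}$. Adding $w$ to the domain
of $p$ and $(w,\dot x)$ to its promises gives a stronger condition. It forces
$\dot x\in Y(\dot e_w)$, by \ref{z7}(6).
\end{proof}

What remains is the heart of the matter.

\begin{lemma}\label{a4}
Assume:
\begin{enumerate}
\item[(a)] $\zeta<\theta$, $c\in C_\zeta$ and $\xi_*=\col(\zeta+1)$;
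\item[(b)] $J$ is the union of the classes $C_{\zeta'}$ with $\zeta'<\zeta$ and
the classes $E_{j,\xi}$ with $\xi\ne\xi_*$;
\item[(c)] $\dot h$ is a nice name of a function from $\seqs$ to $\seqs$, it is
forced that $\nu\trianglelefteq\dot h(\nu)$ for all $\nu$, and
$\supp(\dot h)\subseteq J$.
\end{enumerate}
Then it is forced that $\dot h(\nu)\triangleleft\dot\eta_c$ for some $\nu$.
\end{lemma}

\begin{proof}
Let $I=J\cup C_\zeta$. Call a promise $(w,\dot x)$ \emph{inner} when $w\in I$,
that is, when the colour of $w$ is not $\xi_*$. We say that an inner promise
$(w,\dot x)$ of a condition $p$ is:
\begin{itemize}
\item \emph{free for $p$}, when no $q\ge p$ determines $\dot x$ over $I$;
\item \emph{tame for $p$}, when there are $p^-\le p$ and a promise $(w,\dot y)$
of $p^-$ such that $c\notin\supp(p^-)$, $p^-$ determines $\dot y$ over $I$, and
$p\Vdash\dot x=\dot y$.
\end{itemize}
Both properties pass to stronger conditions. First,

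\begin{enumerate}
\item[$(*)_1$] every inner promise of a condition $p$ is free or tame for some
extension of $p$.
\end{enumerate}

[Why? If $(w,\dot x)$ is not free for $p$, some $q\ge p$ determines $\dot x$
over $I$. As $I\subseteq K_{\zeta+1}$, we have $\ind(q,\dot x)\le\zeta+1$. By
\ref{z6}(A)(e) and \ref{z7}(5), $\col(\ind(q,\dot x))$ is the colour of $w$,
which is not $\xi_*=\col(\zeta+1)$. Hence $\ind(q,\dot x)\le\zeta$, so $q$
determines $\dot x$ over $K_\zeta$.

Pick $c''\in C_\zeta\setminus(\supp(q)\cup\{c\})$, and let $\tau$ be the
transposition of $c$ and $c''$. The conditions $q$ and $\tau q$ agree on
$U\setminus\{c,c''\}$ and have disjoint domains outside this set. So their
union $q^+$ is above both, by \ref{z7}(3). As $\tau\in\Gamma_{K_\zeta}$, Claim
\ref{z9}(3) gives $q^+\Vdash\dot x=\tau\dot x$. Now $(w,\tau\dot x)$ is a
promise of $\tau q$, and $c\notin\supp(\tau q)$. By \ref{z9}(2), $\tau q$
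determines $\tau\dot x$ over $I$. So $p^-=\tau q$ and $\dot y=\tau\dot x$ show
that $(w,\dot x)$ is tame for $q^+$.]

Fix $p\in\bbP$. We shall find $q\ge p$ and $\nu$ such that
$q\Vdash\dot h(\nu)\triangleleft\dot\eta_c$. We begin by building a tree of
extensions of $p$.

\begin{enumerate}
\item[$(*)_2$] There are conditions $p_t$ and sets $S_t$, for
$t\in{}^{\rho>}2$, such that:
\begin{enumerate}
\item[(a)] $p_{\langle\rangle}=p$, and $t\trianglelefteq t'$ implies
$p_t\le p_{t'}$;
\item[(b)] $\langle p_t:t\in{}^\varepsilon2\rangle$ is an $I$-family, for each
$\varepsilon<\rho$;
\item[(c)] $S_t$ is a set of inner promises of $p_t$, and every other inner
promise of $p_t$ is tame for both $p_{t^\frown\langle0\rangle}$ and
$p_{t^\frown\langle1\rangle}$;
\item[(d)] $t\trianglelefteq t'$ implies $S_t\subseteq S_{t'}$;
\item[(e)] for $(w,\dot x)\in S_t$ there are incomparable nodes
$\nu_{t,0}(w,\dot x)$ and $\nu_{t,1}(w,\dot x)$ in $\seqs$ such that, for
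$\ell<2$, the condition $p_{t^\frown\langle\ell\rangle}$ forces
$\nu_{t,\ell}(w,\dot x)\triangleleft\dot x$, and the domain of its stem at $w$
contains all the proper initial segments of $\nu_{t,\ell}(w,\dot x)$.
\end{enumerate}
\end{enumerate}

[Why? We work by induction on $\varepsilon<\rho$, recalling that
$2^{|\varepsilon|}<\lambda$. At limits take unions along the branches. Suppose
that $p_t$ has been chosen for $t\in{}^\varepsilon2$. By $(*)_1$ and
\ref{z10}(2), there is an $I$-family $\langle p'_t:t\in{}^\varepsilon2\rangle$
such that $p'_t\ge p_t$ and each inner promise of $p_t$ is free or tame for
$p'_t$. Let $S_t$ be the set of inner promises of $p_t$ which are free for
$p'_t$. Freeness passes upward, so (d) will hold.

Form the $I$-family which has $p'_t$ at both indices
$t^\frown\langle0\rangle$ and $t^\frown\langle1\rangle$. Go through the fewer
than $\lambda$ triples $(t,w,\dot x)$ with $t\in{}^\varepsilon2$ and
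$(w,\dot x)\in S_t$. For each of them use \ref{z10}(3) to make the members with
indices $t^\frown\langle0\rangle$ and $t^\frown\langle1\rangle$ force different
values to $\dot x(\alpha)$, for some $\alpha=\alpha(t,w,\dot x)$. At limit
steps use \ref{z10}(4).

For each triple, consider the conditions which decide $\dot x\rest(\alpha+1)$
and have all its proper initial segments in the domain of their stem at $w$.
They form a dense open set, by \ref{z7}(2),(6). One more use of \ref{z10}(2)
puts the two members belonging to $t$ in this set, for all the triples at once.
This gives the conditions $p_{t^\frown\langle\ell\rangle}$ and clause (e).]

For $b\in{}^\rho2$ let $p_b$ be the union of
$\langle p_{b\rest\varepsilon}:\varepsilon<\rho\rangle$. This is a condition,
since $\rho<\lambda$. By $(*)_2$(b) all the $p_b$ agree on $I$. Let $s^*_w$ be
their common stem at $w\in I$. Next we decide $\dot h(s^*_c)$, and move the
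deciding condition out of the way.

\begin{enumerate}
\item[$(*)_3$] There are $d\in\bbP$ and $\varrho\in\seqs$ such that:
\begin{enumerate}
\item[(a)] $d\Vdash\dot h(s^*_c)=\varrho$;
\item[(b)] $c\notin\dom(d)$, and $s^*_w\subseteq s^d_w$ for all
$w\in I\setminus\{c\}$;
\item[(c)] $\dom(d)\setminus I$ is disjoint from every $\dom(p_t)$;
\item[(d)] if $t\in{}^{\rho>}2$, $p^-\le p_t$ and $c\notin\supp(p^-)$, then
$\pi p^-\le d$ for some $\pi\in\Gamma_I$.
\end{enumerate}
\end{enumerate}

[Why? For each $t\in{}^{\rho>}2$ choose $b(t)\in{}^\rho2$ extending $t$. As
$|{}^{\rho>}2|<\lambda$, the conditions $p_{b(t)}$ form an $I$-family. By
\ref{z10}(1) there are $\pi_t\in\Gamma_I$ and a condition $d_0$ above all the
$\pi_tp_{b(t)}$. We may assume that $d_0$ forces a value $\varrho$ to
$\dot h(s^*_c)$. Note that $s^*_w\subseteq s^{d_0}_w$ for $w\in I$.

Pick $c'\in C_\zeta\setminus\{c\}$ outside $\supp(d_0)$ and outside every
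$\supp(p_t)$. Let $\tau$ be the transposition of $c$ and $c'$. Choose
$\pi'\in\Gamma_I$ which moves $\dom(d_0)\setminus I$ off
$\bigcup_t\dom(p_t)$. Let $d=\pi'\tau d_0$.

Both $\tau$ and $\pi'$ fix $J$ pointwise, so they fix $\dot h$; this gives (a).
Clause (b) holds because $c'\notin\dom(d_0)$ and $s^*_{c'}=\emptyset$. Clause
(c) holds by the choice of $\pi'$. For (d), neither $c$ nor $c'$ lies in
$\supp(p^-)$. As $\pi_t$ fixes $c$ and $c'$, neither lies in
$\supp(\pi_tp^-)$. So $\tau$ fixes $\pi_tp^-$. Since $\pi_tp^-\le d_0$, we get
$\pi'\pi_tp^-\le d$.]

Now we choose the branch.

\begin{enumerate}
\item[$(*)_4$] There is $b\in{}^\rho2$ such that: if $t\triangleleft b$,
$(w,\dot x)\in S_t$ and $\nu\in\dom(s^d_w)\setminus\dom(s^*_w)$, then $p_b$
forces that $\nu$ is not an initial segment of $\dot x$.
\end{enumerate}

[Why? Fix $t\in{}^{\rho>}2$, $(w,\dot x)\in S_t$ and
$\nu\in\dom(s^d_w)\setminus\dom(s^*_w)$. For $b\in{}^\rho2$ extending $t$, let
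\[
\nu^b=\bigcup\{\nu_{b\rest\varepsilon,\,b(\varepsilon)}(w,\dot x):
\len(t)\le\varepsilon<\rho\}.
\]
These nodes are defined by $(*)_2$(d), and $p_b$ forces each of them to be an
initial segment of $\dot x$. So $\nu^b\in\seqs$ and
$p_b\Vdash\nu^b\triangleleft\dot x$. By $(*)_2$(e), every proper initial
segment of $\nu^b$ lies in $\dom(s^*_w)$, so $\nu$ is not one of them. Again by
$(*)_2$(e), distinct branches through $t$ give incomparable nodes $\nu^b$. So
$\nu^b\trianglelefteq\nu$ for at most one $b$. For every other $b$ extending
$t$, the nodes $\nu$ and $\nu^b$ are incomparable, as required.

Thus each quadruple $(t,w,\dot x,\nu)$ rules out at most one branch. There are
fewer than $\lambda$ quadruples, and there are $2^\rho=\lambda$ branches.]

Fix such a $b$. Let $q$ be the union of $p_b$ and $d$, with $c$ put in the
domain and with $\varrho$ as its stem. Here $s^*_c\trianglelefteq\varrho$ by
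$(*)_3$(a). By $(*)_3$(b),(c), the stem of $q$ at $w\ne c$ is $s^d_w$ if
$w\in I\cup\dom(d)$, and is $s^{p_b}_w$ otherwise. Lastly,

\begin{enumerate}
\item[$(*)_5$] $q$ is a condition, and it is above both $p_b$ and $d$.
\end{enumerate}

[Why? We show by induction on $j\le\lambda^+$ that $q\rest j$ is a condition
above $p_b\rest j$ and $d\rest j$. As in the proof of \ref{z7}, the only thing
to check is clause \ref{z6}(B)(b) at a coordinate $w$ of level $j$, given the
statement for $j$. For promises of $d$, and for promises of $p_b$ which are not
inner, the stem has not grown. So let $(w,\dot x)$ be an inner promise of $p_b$
and let $\nu\in\dom(s^d_w)\setminus\dom(s^*_w)$. Put
$\nu^+=\nu^\frown\langle s^d_w(\nu)\rangle$. We need $q\rest j$ to force that
$\nu^+$ is not an initial segment of $\dot x$. Choose $t\triangleleft b$ such
that $(w,\dot x)$ is a promise of $p_t$.

\smallskip\noindent\underline{Case 1}: $(w,\dot x)\in S_t$.

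By $(*)_4$ and \ref{z7}(1), $p_b\rest j$ forces that even $\nu$ is not an
initial segment of $\dot x$.

\smallskip\noindent\underline{Case 2}: $(w,\dot x)\notin S_t$.

By $(*)_2$(c), the promise is tame for $p_{t'}$, where
$t'=b\rest(\len(t)+1)$. Let $p^-\le p_{t'}$ and $\dot y$ witness this. By
$(*)_3$(d) there is $\pi\in\Gamma_I$ with $\pi p^-\le d$. As $\pi$ fixes $w$,
the condition $\pi p^-$ has the promise $(w,\pi\dot y)$, and its stem at $w$ is
contained in $s^*_w$. So clause (B)(b) for $\pi p^-\le d$ gives
\[
d\rest j\Vdash\text{``}\nu^+\text{ is not an initial segment of }
\pi\dot y\text{''}.
\]
By the induction hypothesis, $q\rest j$ is above both $p^-\rest j$ and
$\pi(p^-\rest j)$. By \ref{z7}(5), $p^-\rest j$ determines $\dot y$ over $I$.
So \ref{z9}(3) gives $q\rest j\Vdash\dot y=\pi\dot y$. Also
$p_b\rest j\Vdash\dot x=\dot y$, by tameness and \ref{z7}(1). Together,
$q\rest j$ forces that $\nu^+$ is not an initial segment of $\dot x$.]

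So $q\ge p$, and $q\Vdash\dot h(s^*_c)=\varrho\triangleleft\dot\eta_c$. This
proves the lemma, and with it Theorem \ref{a1}.
\end{proof}

Recall that the \emph{Nov\'ak number} $\mathfrak n$ is the least number of
nowhere dense sets covering $\omega^*=\beta\omega\setminus\omega$; see
Balcar--Pelant--Simon \cite{BPS}.

\begin{corollary}\label{a5}\
\begin{enumerate}
\item[(1)] For a regular uncountable $\lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] some forcing which preserves cofinalities and adds no sequences of
ordinals of length $<\lambda$ forces $\cf(\covl)\le\lambda$;
\item[(b)] $\lambda^{<\lambda}=\lambda$ and $\lambda$ is not strongly
inaccessible.
\end{enumerate}
\item[(2)] If CH holds and $\sigma>\aleph_1$ is a cardinal, then in some
cofinality preserving extension CH holds and
$\cov_{\aleph_1}(\meagre)=\mathfrak n=\sigma$. In particular, the values
$\aleph_\omega$ and $\aleph_{\omega_1}$ are consistent relative to ZFC.
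\end{enumerate}
\end{corollary}

\begin{proof}
(1) If (b) holds, use Theorem \ref{a1} with $\sigma=\lambda^{+\omega}$. If (b)
fails, it still fails after any forcing as in (a), and Fact \ref{z2}(b),(c)
applies.

(2) The forcing of Theorem \ref{a1} for $\lambda=\aleph_1$ adds no reals. So it
suffices to recall why CH implies $\mathfrak n=\cov_{\aleph_1}(\meagre)$. Under
CH there is a base tree (see \cite{BPS}) of the following form. It consists of
infinite sets $A_\nu\subseteq\omega$, for $\nu\in{}^{\omega_1>}\omega_1$ of
successor length, such that:
\begin{itemize}
\item $A_{\nu'}\subseteq^*A_\nu$ whenever $\nu\triangleleft\nu'$;
\item the sets on each level are pairwise almost disjoint, and form a maximal
almost disjoint family;
\item every infinite subset of $\omega$ almost contains some $A_\nu$.
\end{itemize}
Let $A^*_\nu$ be the clopen subset of $\omega^*$ given by $A_\nu$.

If $O\subseteq\omega^*$ is dense open, then $\{\nu:A^*_\nu\subseteq O\}$ is
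dense in the tree. For any $x\in{}^{\omega_1}\omega_1$, compactness gives a
point in all the sets $A^*_\nu$ with $\nu\triangleleft x$. Hence
$\mathfrak n\ge\cov_{\aleph_1}(\meagre)$.

Conversely, each dense set $D$ of nodes of successor length gives a dense open
set $\bigcup_{\nu\in D}A^*_\nu$, and so does each of the $\aleph_1$ levels. A
point lying in the open sets of all the levels belongs to $A^*_\nu$ exactly for
the $\nu$ along some $x\in{}^{\omega_1}\omega_1$. If it also lies in the open
set of $D$, then $x$ meets $D$. Hence $\mathfrak n\le\cov_{\aleph_1}(\meagre)$.
\end{proof}

\begin{discussion}\label{a6}
(1) By Fact \ref{z2}(c), the proof has to fail at a strongly inaccessible
$\lambda$. It fails in $(*)_3$ and $(*)_4$. There we need a tree with fewer
than $\lambda$ nodes, so that one condition $d$ can be above copies of all the
$p_t$. We also need it to have $\lambda$ branches, so that $d$ cannot block
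them all.

(2) The repetition of the predictor coordinates plays no role in Lemma
\ref{a3}. It is needed in Lemma \ref{a4}. The condition $p$ may promise that
$\dot\eta_c$ is covered by a predictor of colour $\xi_*$, and a condition
deciding $\dot h(s^*_c)$ may extend that very predictor. Moving the extension
to another member of the same class, as in $(*)_3$(c), leaves $\dot\eta_c$ free
to follow $\varrho$. This is the counterpart of the relocation of generics in
\cite{Sh:945}.
\end{discussion}

\end{document}
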